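\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\allowdisplaybreaks

\title[Discrepancy of Fekete points]{On the discrepancy of Fekete points on smooth curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The discrepancy of $N$ Fekete points is known to be $O(1/N)$ on very smooth Jordan curves, and $O((\log N)^2/N)$ on curves of class $C^{1,\alpha}$. We close the gap between these two results. If the tangent has modulus of continuity $\omega$, subject to a mild regularity condition, then the discrepancy is $O(N^{-1}\log^2(2+N\omega(1/N)))$, and this is best possible for every such $\omega$. In particular, the order $1/N$ holds on all curves of class $C^{1,1}$, while the factor $(\log N)^2$ cannot be reduced in any class $C^{1,\alpha}$ with $\alpha<1$. We also obtain corresponding results for Fekete polynomials and Lebesgue constants.
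\end{abstract}

\maketitle

\section{Introduction and statement of the results}\label{s1}

Let $\Gamma$ be a Jordan curve in the complex plane, and let $N\ge2$. Points $z_1,\dots,z_N\in\Gamma$ which maximize the product
$$
\prod_{i\ne j}|z_i-z_j|
$$
are called \emph{Fekete points}. They describe the equilibrium of $N$ equal charges on a plane conductor, and they are classical nodes for polynomial interpolation. They need not be unique; all statements below hold for every choice.

We scale $\Gamma$ so that it has logarithmic capacity $1$. The conformal map of $\{|w|>1\}$ onto the exterior of $\Gamma$ can then be taken in the form $\psi(w)=w+b_0+b_1w^{-1}+\cdots$. We write
$$
e(x)={\rm e}^{2\pi ix},\qquad \gamma(x)=\psi(e(x)),\qquad z_j=\gamma(x_j).
$$
The equilibrium measure $\mu$ of $\Gamma$ is the image under $\gamma$ of Lebesgue measure on $[0,1)$. Fekete points are asymptotically distributed according to $\mu$, and the speed of convergence is measured by the \emph{discrepancy}
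$$
D_N=\sup_J\left|\frac{\#\{j:z_j\in J\}}{N}-\mu(J)\right|,
$$
where $J$ runs through all subarcs of $\Gamma$. This is the usual discrepancy of $x_1,\dots,x_N$ modulo one. Always $D_N\ge1/N$, with equality for the circle.

The problem of finding the order of $D_N$ has a long history. Kleiner \cite{Kl} proved $D_N=O(N^{-1/2}\log N)$ for smooth curves. Pommerenke \cite{P1,P2} obtained the order $1/N$ for analytic curves, and Korevaar and Kortram \cite{KK} extended this to curves of class $C^{3,\varepsilon}$. For curves of class $C^{1,\alpha}$, Blatt and Mhaskar \cite{BM}, building on work of Blatt \cite{Bl} and Totik \cite{To}, proved
\begin{equation}\label{old}
D_N=O\left(\frac{(\log N)^2}{N}\right).
\end{equation}
Andrievskii and Blatt \cite{AB1} extended this to quasiconformal curves; see also the monograph \cite{AB2}. As far as we know, it has remained open whether the logarithms in \eqref{old} are needed at all, or whether the order $1/N$ persists for $C^{1,\alpha}$ curves. The latter would be the planar counterpart of the order $N^{-1/d}$ which Korevaar \cite{Ko} conjectured for $d$-dimensional hypersurfaces (see \cite{MM} for that problem).

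We answer this question for a whole scale of smoothness classes. Call $\omega:(0,\infty)\to(0,\infty)$ \emph{admissible} if $\omega(t)/t$ is non-increasing and $\omega(t)/t^\alpha$ is non-decreasing for some $\alpha>0$. A curve is of class $C^{1,\omega}$ if its unit tangent, as a function of arc length, has modulus of continuity $O(\omega)$. Put
$$
\Omega_N=2+N\omega(1/N).
$$

\begin{theorem}\label{th1}
Let $\omega$ be admissible and let $\Gamma$ be of class $C^{1,\omega}$. Then there is a constant $C$ such that for all $N\ge2$ we have
$$
D_N\le C\,\frac{(\log\Omega_N)^2}{N}.
$$
\end{theorem}

For $\omega(t)=t$ this gives $D_N=O(1/N)$ on every curve of bounded curvature. For $\omega(t)=t\log({\rm e}+1/t)$ it gives $O((\log\log N)^2/N)$, and for $\omega(t)=t^\alpha$ we recover \eqref{old}. The next theorem shows that none of these bounds can be improved. Note that $\Omega_N\to\infty$ unless $\omega(t)=O(t)$ as $t\to0$.

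\begin{theorem}\label{th2}
There is an absolute constant $c>0$ with the following property. If $\omega$ is admissible and $\Omega_N\to\infty$, then there is a Jordan curve $\Gamma$ of class $C^{1,\omega}$ such that:
\begin{itemize}
\item[a)] For infinitely many $N$ we have
$$
D_N\ge c\,\frac{(\log\Omega_N)^2}{N}.
$$
\item[b)] For infinitely many $N$ we have
$$
\bigg|\frac1N\sum_{j=1}^Nz_j-\int z\rd\mu(z)\bigg|\ge c\,\frac{\log\Omega_N}{N}.
$$
\end{itemize}
\end{theorem}

Part b) says that even the center of mass of the charges can converge more slowly than $1/N$. The two theorems have the following immediate consequence.

\begin{corollary}
For every $\alpha\in(0,1)$ there is a curve of class $C^{1,\alpha}$ with
$$
0<\limsup_{N\to\infty}\frac{ND_N}{(\log N)^2}<\infty .
$$
For admissible $\omega$, the bound $D_N=O(1/N)$ holds on all curves of class $C^{1,\omega}$ if and only if $\omega(t)=O(t)$ as $t\to0$.
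\end{corollary}

We turn to the Fekete polynomials and the Lebesgue constants,
$$
F_N(z)=\prod_{j=1}^N(z-z_j),\qquad \mathcal L_N=\max_{z\in\Gamma}\sum_{j=1}^N|\ell_j(z)|,
$$
where $\ell_j(z)=F_N(z)/((z-z_j)F_N'(z_j))$. Let $\|F_N\|_\Gamma$ be the maximum of $|F_N|$ on $\Gamma$. On the circle $\|F_N\|_\Gamma=2$, and $\mathcal L_N$ has order $\log N$. Korevaar and Monterie \cite{KM} showed that $\|F_N\|_\Gamma$ is bounded for analytic curves. Here, too, the threshold is $C^{1,1}$.

\begin{theorem}\label{th3}
Let $\omega$ be admissible.
\begin{itemize}
\item[a)] If $\Gamma$ is of class $C^{1,\omega}$, then there is a constant $C$ such that $\|F_N\|_\Gamma\le\Omega_N^{C}$ and $\mathcal L_N\le\Omega_N^{C}\log N$ for all $N\ge2$.
\item[b)] If $\Omega_N\to\infty$, then the curve in Theorem \ref{th2} can be chosen so that $\|F_N\|_\Gamma\ge\Omega_N^{c}$ and $\mathcal L_N\ge\Omega_N^{c}$ for infinitely many $N$, with an absolute constant $c>0$.
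\end{itemize}
\end{theorem}

Thus on a curve of class $C^{1,\alpha}$ with $\alpha<1$ both quantities can grow like a power of $N$.

\begin{remark}\rm
The mechanism behind these results is the following. The curve can carry $N$ ripples of height about $\Omega_N/N^2$, and the charges prefer to sit on their crests. Letting the charges slip by one ripple costs energy of order $\log\Omega_N$. Hence the ripples can sustain a potential difference of this order, but not more, and passing from the potential to the counting function costs a second logarithm. This picture is borrowed from the Frenkel--Kontorova and Peierls--Nabarro models of dislocations. For the logarithmic cost of a transition in such functionals see Alberti, Bouchitt\'e and Seppecher \cite{ABS}.
\end{remark}

In Section \ref{s2} we derive an expansion of the discrete energy and use it to prove Theorem \ref{th1}. Section \ref{s3} contains the construction for Theorem \ref{th2}, and Theorem \ref{th3} is proved in Section \ref{s4}.

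\section{Proof of Theorem \ref{th1}}\label{s2}

We write $\|x\|$ for the distance from $x$ to the nearest integer, $\osc$ for the oscillation of a function, and $I_l=[l/N,(l+1)/N]$. Integrals and $L^q$ norms of $1$-periodic functions are taken over one period. Put $p(x)=\psi'(e(x))$ and
$$
R(x,y)=\frac{\gamma(x)-\gamma(y)}{e(x)-e(y)},\qquad R(x,x)=p(x).
$$
Since the lemmas will be used again in Section \ref{s3}, we work under the following two hypotheses, where $0<\alpha\le1/2$, $M\ge1$ and $\Lambda\ge2$.
\begin{itemize}
\item[(A)] The derivative $\psi'$ is continuous on $\{|w|\ge1\}$, and
$$
M^{-1}\le|R(x,y)|\le M,\qquad |p(x)-p(y)|\le M|x-y|^\alpha .
$$
\item[(B)] There are numbers $a_l=a_{l+N}\ge1$ with $\sum_{l=1}^Na_l^4\le N\Lambda^4$ and
$$
|p(x)-p(y)|\le\frac{a_l}{N}\,|N(x-y)|^\alpha\qquad\text{for }x,y\in I_l .
$$
\end{itemize}

\begin{lemma}\label{l1}
A curve of class $C^{1,\omega}$, with $\omega$ admissible, satisfies {\rm(A)} for some $\alpha$ and $M$. For every $N$ it satisfies {\rm(B)} with $\Lambda=C\Omega_N$, where $C$ does not depend on $N$.
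\end{lemma}

\begin{proof}
Choose $\alpha\le1/2$ such that $\omega(t)/t^\alpha$ is non-decreasing. By the Kellogg--Warschawski theorem \cite[Theorems 3.5 and 3.6]{P3}, $\psi'$ extends to a zero-free, $\alpha$-H\"older function on $\{|w|\ge1\}$. This gives (A).

The unit tangent is $ie(x)p(x)/|p(x)|$, so $\vartheta=\arg p$ has modulus of continuity $O(\omega)$. Moreover $q:=\log p=2i\Pi\vartheta$, where $\Pi$ is the projection onto negative frequencies. Let $\Phi$ be a Schwartz function whose Fourier transform has compact support and equals $1$ near $0$. Put $\Phi_n(x)=n\Phi(nx)$ and $q_n=q*\Phi_n$. Then $q_{2n}-q_n=\vartheta*\Psi_n$ for a fixed Schwartz function $\Psi$ with integral zero. Hence
$$
\|q_{2n}-q_n\|_\infty+n^{-1}\|(q_{2n}-q_n)'\|_\infty\ll\omega(1/n).
$$
We sum over $n=2^rN$, $r\ge0$, and use $\omega(2^{-r}/N)\le2^{-r\alpha}\omega(1/N)$. It follows that the increment of $q-q_N$ between $x,y\in I_l$ is $O(\omega(1/N)|N(x-y)|^\alpha)$. By the theorem of M.~Riesz,
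$$
\|q_N'\|_4\ll\|\vartheta*\Phi_N'\|_\infty\ll N\omega(1/N).
$$
Finally, $|q_N(x)-q_N(y)|\le N^{-1}|N(x-y)|^{3/4}(N\int_{I_l}|q_N'|^4)^{1/4}$. So we may take for $a_l$ a constant multiple of $\Omega_N+(N\int_{I_l}|q_N'|^4)^{1/4}$.
\end{proof}

From now on we assume (A) and (B). Implied constants depend only on $\alpha$ and $M$, and $N$ is large in terms of these two numbers. Define
$$
L(x,y)=\log|\gamma(x)-\gamma(y)|=\log|2\sin\pi(x-y)|+k(x,y),
$$
where $k=\log|R|$. Subscripts $x,y$ denote partial derivatives. A direct calculation gives
\begin{equation}\label{K}
K(x,y):=L_{xy}(x,y)=\frac{\pi^2(1+S(x,y))}{\sin^2\pi(x-y)},\qquad S=\re\frac{p(x)p(y)}{R(x,y)^2}-1 .
\end{equation}
Let $\sigma=\sigma(x,y)\ll\|x-y\|^\alpha$ be the oscillation of $p$ on the shorter arc between $x$ and $y$. We have $|R-p(x)|\ll\sigma$ and $R_x=2\pi ie(x)(p(x)-R)/(e(x)-e(y))$. Therefore
\begin{equation}\label{ker}
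|S|\ll\sigma,\qquad |R_x|,|R_y|,|k_x|,|k_y|\ll\frac{\sigma}{\|x-y\|},\qquad |k_{xy}|\ll\frac{\sigma}{\|x-y\|^2}.
\end{equation}
In particular, $R$ and $S$ are $\alpha$-H\"older in both variables. Since the capacity is $1$, the functions $L(x,\cdot)$ and $k(x,\cdot)$ have mean zero. By differentiation, so has $k_x(x,\cdot)$.

The roughness of the curve enters through the force which acts on one point of an equidistant grid,
$$
P(x)=\sum_{d=1}^{N-1}L_x(x,x+d/N)=\sum_{d=1}^{N-1}k_x(x,x+d/N).
$$

\begin{lemma}\label{l2}
We have $|\int_JP|\ll1$ for every interval $J$ of length at most $1$, and
$$
\sum_{l=1}^N\sup_{I_l}|P|^2\ll N\Lambda^2 .
$$
\end{lemma}

\begin{proof}
Let $\beta$ be the $1$-periodic function with $\beta(t)=t-\{Nt\}$ on $[0,1)$. It is odd almost everywhere, and $|\beta(t)|\le\min(1,N\|t\|)$. On $(0,1)$ its derivative is $\sum_{d=1}^{N-1}\delta_{d/N}-(N-1)$. As $k_x(x,\cdot)$ has mean zero, partial integration yields the absolutely convergent integral
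\begin{equation}\label{Pint}
P(x)=-\int_0^1k_{xy}(x,x+t)\beta(t)\rd t .
\end{equation}
The kernel $k_{xy}(x,y)\beta(y-x)$ is antisymmetric, so its integral over $J\times J$ vanishes. With $J^c$ the complement of $J$ modulo one, we get
$$
\Big|\int_JP\Big|\ll\int_J\int_{J^c}\|x-y\|^{\alpha-2}\rd y\rd x\ll1 .
$$

Now let $x\in I_l$, and put $A_d=\sum_{|r|\le|d|+2}a_{l+r}$. By (B) and \eqref{ker}, the range $\|t\|\le1/N$ contributes $O(A_0)$ to \eqref{Pint}. On $[1/N,1-1/N]$ write $\beta(t)=(t-\frac12)+(\frac12-\{Nt\})$. By partial integration, the first summand also contributes $O(A_0)$.

The second summand has mean zero on each $I_d$. Reduce $d$ modulo $N$ so that $|d|\le N/2$; then $d\ne0,-1$. For $t\in I_d$ we have $|S(x,x+t)|\ll A_d/N$, and
$$
\underset{t\in I_d}{\osc}\,S(x,x+t)\ll\frac{a_{l+d}+a_{l+d+1}}N+\frac{A_d}{N|d|}.
$$
Since $k_{xy}(x,x+t)=\pi^2S(x,x+t)/\sin^2\pi t$, the contribution of $I_d$ is
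$$
\ll\frac1N\,\underset{t\in I_d}{\osc}\,k_{xy}(x,x+t)\ll\frac{a_{l+d}+a_{l+d+1}}{d^2}+\frac{A_d}{|d|^3}.
$$
Altogether $|P(x)|\ll\sum_{r\in\mathbb Z}a_{l+r}/(1+r^2)$, and Minkowski's inequality completes the proof.
\end{proof}

The next lemma is a simple discrepancy estimate of the type developed in \cite{BM,To}. For a real measure $\nu$ put $V_\nu(z)=\int\log|z-\zeta|\rd\nu(\zeta)$.

\begin{lemma}\label{l3}
Let $\nu$ be a real measure on $\Gamma$ of total mass zero, let $A\ge1$, and let $\rho>0$ be small in terms of $\alpha$ and $M$. Suppose that $V_\nu$ has oscillation at most $A$ on $\{z:\dist(z,\Gamma)\ge\rho\}$. If both endpoints $z^*$ of an arc $J\subset\Gamma$ satisfy
\begin{equation}\label{endp}
\int\frac{\rd|\nu|(\zeta)}{|\zeta-z^*|+t}\le(\rho t)^{-1/2}\qquad(0<t\le1),
\end{equation}
then $|\nu(J)|\ll A\log(1/\rho)$.
\end{lemma}

\begin{proof}
By (A) there is $t_0\in(0,1)$, with $t_0\gg1$, such that the point $z=\gamma(x)+it\gamma'(x)$ satisfies $|z-\zeta|\gg|\zeta-\gamma(x)|+|t|$ for all $\zeta\in\Gamma$ and $|t|\le t_0$. Take these normal segments at the two endpoints of $J$. Join their ends, inside and outside $\Gamma$, by paths of length $\ll1$ at distance $\gg1$ from $\Gamma$. For example, one can use polygonal approximations of $x\mapsto\gamma(x)\pm it_0\gamma'(x)$.

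The winding numbers of the resulting closed contour about the interior points of $J$ and of $\Gamma\setminus J$ differ by one. By Fubini's theorem, which \eqref{endp} justifies,
$$
2\pi|\nu(J)|=\Big|\oint\mathcal C(z)\rd z\Big|,\qquad\text{where}\quad\mathcal C(z)=\int\frac{\rd\nu(\zeta)}{z-\zeta}.
$$
If $\dist(z,\Gamma)\ge2\rho$, then $|\mathcal C(z)|=|\nabla V_\nu(z)|\ll A/\dist(z,\Gamma)$, because $V_\nu$ is harmonic off $\Gamma$. This part of the contour contributes $O(A\log(1/\rho))$. The rest contributes $O(1)$ by \eqref{endp}.
\end{proof}

The following three estimates are known (see \cite{BM,KM,KP}). We include a proof because we need uniform constants.

\begin{lemma}\label{l4}
The Fekete points satisfy
$$
\|x_i-x_j\|\gg\frac1N\quad(i\ne j),\qquad\log\|F_N\|_\Gamma\ll\log N,\qquad ND_N\ll(\log N)^2 .
$$
\end{lemma}

\begin{proof}
The function $V_\mu$ vanishes on and inside $\Gamma$, and $V_\mu(\psi(w))=\log|w|$. By (A) and the maximum principle, $|w-w'|\le M|\psi(w)-\psi(w')|$ for $|w|\ge|w'|=1$. Hence $0\le V_\mu(z)\le M\dist(z,\Gamma)$.

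The extremal property gives $|\ell_j|\le1$ on $\Gamma$. Therefore $|\ell_j|\le\exp(NV_\mu)\ll1$ within distance $1/N$ of $\Gamma$. Since $\ell_j(z_j)=1$ and $\ell_j(z_i)=0$, Cauchy's estimate proves the first claim.

From $|\ell_j|\le1$ we also get $|F_N'(z_j)|\ge\|F_N\|_\Gamma/\diam\Gamma$. The partial fraction expansion of $1/F_N$ then gives $|F_N(z)|\gg\|F_N\|_\Gamma\dist(z,\Gamma)/N$. Let $\nu=\sum_j\delta_{z_j}-N\mu$ and $\rho=N^{-5}$, so that $V_\nu=\log|F_N|-NV_\mu$. The maximum and minimum principles show that
$$
0\le\log\|F_N\|_\Gamma-V_\nu(z)\ll\log N\qquad\text{if }\dist(z,\Gamma)\ge\rho .
$$
At $z=\infty$ this is the second claim.

Every interval of length $1/N$ contains a point $x$ with $\|x-x_j\|\ge1/(3N^2)$ for all $j$. For $z^*=\gamma(x)$ the left-hand side of \eqref{endp} is $O(N^2t^{-1/2})$, so \eqref{endp} holds. Thus any arc $J$ with $\mu(J)<1-2/N$ can be enlarged by measure at most $2/N$ to an arc covered by Lemma \ref{l3}. This gives $\nu(J)\le O((\log N)^2)$, which is trivial for longer arcs. Passing to complements gives the corresponding lower bound.
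\end{proof}

Label the $x_j$ increasingly, with $x_{j+N}=x_j+1$, and write
$$
x_j=\frac{j+u_j}N .
$$
Let $g$ be the $1$-periodic function which is linear on each $I_j$ and satisfies $g(j/N)=u_j$. After a shift of the labels we have $0\le\int g<1$. Counting the points in $[x_i,x_j]$ shows that
\begin{equation}\label{lam}
\lambda:=ND_N=1+\osc g .
\end{equation}
In particular $\|g\|_\infty\le\lambda$. Put $B=\|g'\|_2$. Below, sums over $d$ without specified range run through $-N/2<d\le N/2$, $d\ne0$.

\begin{lemma}\label{l5}
If $\Lambda\le N^{1/8}$, then $B\ll\Lambda^2\lambda$.
\end{lemma}

\begin{proof}
Since the Fekete points maximize $\sum_{i\ne j}L(x_i,x_j)$, we have
$$
\sum_{j\ne i}\pi\cot\pi(x_i-x_j)=-f_i,\qquad\text{where}\quad f_i=\sum_{j\ne i}k_x(x_i,x_j).
$$
We square and sum, using the identity behind the Calogero--Sutherland model \cite{Su}. The numbers $c_{ij}=\cot\pi(x_i-x_j)$ satisfy $c_{ij}c_{il}+c_{ji}c_{jl}+c_{li}c_{lj}=-1$ for distinct $i,j,l$. Hence $\sum_i(\sum_{j\ne i}c_{ij})^2-\sum_{i\ne j}c_{ij}^2$ depends only on $N$. Comparison with equidistant points gives, with $W(t)=\pi^2/\sin^2\pi t$,
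$$
\sum_{i=1}^Nf_i^2=\sum_{d=1}^{N-1}\sum_{j=1}^N\big(W(x_{j+d}-x_j)-W(d/N)\big).
$$
Each inner sum is non-negative by Jensen's inequality. We keep only $d=1$, and use that $W(t)-t^{-2}=\sum_{r\ne0}(t+r)^{-2}$ is also convex on $(0,1)$. The numbers $s_j=1+u_{j+1}-u_j$ have mean $1$, so
\begin{equation}\label{CS}
\frac1{N^2}\sum_{i=1}^Nf_i^2\ge\sum_{j=1}^N(s_j^{-2}-1)=\sum_{j=1}^N(s_j-1)^2\,\frac{2s_j+1}{s_j^2}.
\end{equation}

On the other hand,
$$
f_i=P(x_i)+\sum_d\int_{x_i+d/N}^{x_{i+d}}k_{xy}(x_i,y)\rd y .
$$
By the separation in Lemma \ref{l4}, we have $\|y-x_i\|\gg|d|/N$ in these integrals. Separation and Lemma \ref{l2} also give $\sum_iP(x_i)^2\ll N\Lambda^2$. By (B) and H\"older's inequality, $\sigma(x,y)\ll\Lambda\|x-y\|^{3/4}$ whenever $\|x-y\|\gg1/N$. Since $|u_{i+d}-u_i|\le\min(\lambda,B\sqrt{|d|/N})$, we obtain
\begin{align*}
|f_i-P(x_i)|&\ll\frac\Lambda N\sum_{d\ge1}\min\big(\lambda,B\sqrt{d/N}\big)\Big(\frac dN\Big)^{-5/4}\\
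&\ll\Lambda\min\big(\lambda N^{1/4},\sqrt{\lambda B}\big).
\end{align*}
By the first of these two bounds, the left-hand side of \eqref{CS} is $O(\Lambda^2\lambda^2N^{-1/2})=o(1)$. Hence $|s_j-1|\le1/2$ for all $j$. The second bound and \eqref{CS} now yield
$$
B^2=N\sum_{j=1}^N(s_j-1)^2\ll\Lambda^2+\Lambda^2\lambda B,
$$
and the lemma follows.
\end{proof}

For a real $1$-periodic absolutely continuous function $f$ with $f'\in L^2$, put $\|f\|_*=\|f\|_\infty+\|f'\|_2$ and
$$
y_j(f)=\frac{j+f(j/N)}N,\qquad E(f)=\sum_{\substack{1\le i,j\le N\\ i\ne j}}L(y_i(f),y_j(f)).
$$
Thus $g$ maximizes $E$. We also need the quadratic form
\begin{align*}
\mathcal I(f)&=-\iint L(x,y)f'(x)f'(y)\rd x\rd y\\
&=\frac12\iint K(x,y)(f(x)-f(y))^2\rd x\rd y .
\end{align*}
The two expressions agree by partial integration if $f$ is smooth, and by approximation in general. Put $\kappa=\alpha/10$.

\begin{lemma}\label{l6}
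If $\|f\|_*\le N^\kappa$, then
$$
E(f)=E(0)+2\sum_{j=1}^N\int_{j/N}^{y_j(f)}P(x)\rd x-\mathcal I(f)+O(1).
$$
\end{lemma}

\begin{proof}
Let $T=N^\kappa$, $v_j=f(j/N)$, and $y_j=y_j(tf)$ for $0\le t\le1$. We have $|v_{j+1}-v_j|\le TN^{-1/2}$, so the $y_j$ are increasing, and
$$
\frac{{\rm d}}{{\rm d}t}E(tf)=\frac2N\sum_{i=1}^Nv_i\Big(P(y_i)+\sum_d\int_{y_i+d/N}^{y_{i+d}}K(y_i,y)\rd y\Big).
$$
The inner integral has signed length $t(v_{i+d}-v_i)/N$. In it, $y-y_i=(1+O(TN^{-1/2}))d/N$, and $(y_i,y)$ is within $O(T/N)$ of $(i/N,(i+d)/N)$. Put $K_{ij}=K(i/N,j/N)$. By \eqref{K} and the H\"older continuity of $S$,
$$
K(y_i,y)=K_{i,i+d}+O(TN^{2-\alpha}d^{-2}).
$$
As $\sum_i|v_{i+d}-v_i|\le|d|T$, these errors contribute $O(T^3N^{-\alpha}\log N)=O(1)$ in total. Using the symmetry of $K$ and integrating over $t$, we obtain the asserted formula with
$$
\frac1{2N^2}\sum_{i\ne j}K_{ij}(v_i-v_j)^2
$$
in place of $\mathcal I(f)$.

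This is a Riemann sum for $\mathcal I(f)$. We have $\|f(\cdot+s)-f\|_2\le T|s|$ and $N^{-1}\sum_i(v_{i+d}-v_i)^2\le(Td/N)^2$. So the squares $I_i\times I_j$ with $r:=\|(i-j)/N\|\le N^{-1/2}$ contribute $O(T^2N^{-1/2})$, both to the sum and to the integral. On any other square, $f(x)-f(y)$ has size $O(T\sqrt r)$ and oscillation $O(TN^{-1/2})$, while $K$ has size $O(r^{-2})$ and oscillation $O(r^{-2}N^{-\alpha})$. Thus the integrand has oscillation $O(T^2N^{-\alpha}r^{-1}+T^2N^{-1/2}r^{-3/2})$ there. The total error is $O(T^2N^{-\alpha}\log N+T^2N^{-1/4})=O(1)$.
\end{proof}

Finally, let
$$
U(x)=-\int L(x,y)g'(y)\rd y .
$$
This function has mean zero. By (A) we have $\|L(x,\cdot)-L(x',\cdot)\|_2\ll|x-x'|^{1/2}$, and hence
\begin{equation}\label{Uh}
|U(x)-U(x')|\ll B|x-x'|^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th1}]
By Lemma \ref{l1} it suffices to show that $\lambda\ll(\log\Lambda)^2$ for large $N$. If $\Lambda>N^{\kappa/5}$, this follows from Lemma \ref{l4}. So let $\Lambda\le N^{\kappa/5}$, and put
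$$
Q=10+\Lambda+B,\qquad h=Q^{-2}.
$$
By Lemmas \ref{l4} and \ref{l5} we have $Q\ll\Lambda^2\lambda\ll N^{\kappa/2}$.

We compare the Fekete points with a configuration in which all points of an arc have slipped by one place. Let $a+h\le b\le a+1-h$. Let $\eta$ be the continuous $1$-periodic function which equals $1$ on $[a+h,b]$, equals $0$ on $[b+h,a+1]$, and is linear in between. Since $\|\eta(\cdot+s)-\eta\|_2^2\ll\min(|s|,s^2/h)$, we have $|\mathcal I(\eta)|\ll\log Q$. Also $\|\eta\|_*\ll Q$, so Lemma \ref{l6} applies to $g$ and to $g+\eta$. From $E(g+\eta)\le E(g)$ we get
\begin{equation}\label{slip}
-\int U\eta'\le O(\log Q)-\sum_{j=1}^N\int_{x_j}^{x_j+\eta(j/N)/N}P(x)\rd x .
\end{equation}

We claim that the last sum is $O(1)$. Let $P_j$ be the supremum of $|P|$ on $[x_j,x_j+2/N]$. By Lemma \ref{l2} and separation, $\sum_jP_j^2\ll N\Lambda^2$. There are $O(Nh)$ indices with $0<\eta(j/N)<1$, and by the Cauchy--Schwarz inequality they contribute $O(\Lambda\sqrt h)=O(1)$. In the terms with $\eta(j/N)=1$ we replace the upper limit by $x_{j+1}$. The total error is at most
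$$
\frac1N\sum_j|u_{j+1}-u_j|P_j\ll\frac{B\Lambda}N\ll1 .
$$
These terms then combine to one integral of $P$ over an interval, which is $O(1)$ by Lemma \ref{l2}. This proves the claim.

By \eqref{Uh}, the function $U$ has oscillation $O(1)$ on intervals of length $h$. So the left-hand side of \eqref{slip} is $U(b)-U(a)+O(1)$, and we conclude that
\begin{equation}\label{Ub}
\|U\|_\infty\le\osc U\ll\log Q .
\end{equation}

Let $\nu$ be the image of $g'(x)\rd x$ under $\gamma$. Its potential $V_\nu$ is continuous on the Riemann sphere and harmonic off $\Gamma$, and $V_\nu\circ\gamma=-U$. Hence $|V_\nu|\ll\log Q$ everywhere. By the Cauchy--Schwarz inequality, the left-hand side of \eqref{endp} is $O(Bt^{-1/2})$ for every $z^*\in\Gamma$. Thus Lemma \ref{l3} applies to all arcs, with $\rho$ a small multiple of $Q^{-2}$. It gives $\osc g\ll(\log Q)^2$, that is,
$$
\lambda\ll(\log\Lambda+\log\lambda)^2 .
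$$
It follows that $\lambda\ll(\log\Lambda)^2$, and also that $\log Q\ll\log\Lambda$.
\end{proof}

\section{Proof of Theorem \ref{th2}}\label{s3}

We consider functions $\xi$ which are holomorphic in $|w|>1$, are $O(w^{-2})$ at infinity, and have a continuous derivative on $|w|\ge1$. Let $\tn\xi$ be the sum of the supremum norm and the $\frac12$-H\"older constant of $x\mapsto\xi'(e(x))$. We call $\psi(w)=w+\xi(w)$ \emph{nearly circular} if $\tn\xi\le1/20$.

Two points $w,w'$ of $\{|w|\ge1\}$ can be joined within this set by a path of length at most $\frac\pi2|w-w'|$. Hence a nearly circular $\psi$ is injective, and $|R-1|\le\pi/40$. It is the exterior map of a Jordan curve of capacity $1$ with $\int z\rd\mu=0$. Condition (A) holds with $\alpha=1/2$ and $M=2$, so $\kappa=1/20$ and the constants of Section \ref{s2} are absolute. Moreover $1/2\le1+S\le2$, and therefore
\begin{equation}\label{half}
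\mathcal I(f)\asymp[f]^2:=\int_0^{1/2}\|f(\cdot+t)-f\|_2^2\,\frac{{\rm d}t}{t^2}\asymp\sum_{r\in\mathbb Z}|r||\hat f(r)|^2 .
\end{equation}

The following lemma adds one generation of ripples to a given curve.

\begin{lemma}\label{l7}
There is an absolute constant $c_1>0$ with the following property. Let $\psi_0$ be a nearly circular Laurent polynomial, let $\Lambda$ be sufficiently large in terms of $\psi_0$, and let $N\ge\Lambda^{100}$. Choose one of the two inequalities
$$
{\rm(a)}\quad ND_N\ge c_1(\log\Lambda)^2,\qquad\qquad{\rm(b)}\quad\Big|\sum_{j=1}^Nz_j\Big|\ge c_1\log\Lambda .
$$
Then there is a Laurent polynomial $\xi(w)=O(w^{-2})$ such that, with absolute constants,
\begin{equation}\label{xi}
|\xi'(w)|\ll\Lambda/N,\qquad|\xi''(w)|\ll\Lambda\qquad(|w|=1),
\end{equation}
and such that the chosen inequality holds for every nearly circular $\psi$ with $\tn{\psi-\psi_0-\xi}\le N^{-2}$. For these $\psi$ we also have $\|g\|_*\le N^\kappa$.
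\end{lemma}

\begin{proof}
We write $O_0$ when the constant may depend on $\psi_0$, and $o(1)$ refers to $\Lambda\to\infty$. Let $m=\lfloor\Lambda^{1/12}\rfloor$ in case (a), and $m=1$ in case (b). With an absolute constant $\delta\in(0,1)$ to be fixed below, put
$$
\phi(x)=\delta\log\Lambda\sum_{r=1}^m\frac{\cos2\pi rx}r,\qquad H=\sum_{r=1}^m\frac1r .
$$
Then
\begin{equation}\label{phi}
\osc\phi\ge\delta H\log\Lambda,\qquad[\phi]^2\asymp\delta^2H(\log\Lambda)^2,\qquad\|\phi'\|_\infty\ll m\log\Lambda .
\end{equation}
We will place the crests of the ripples at the points where $Nx-\phi(x)$ is an integer, and show that $g$ has to follow $\phi$.

\emph{Step 1: The ripples.}
The first three derivatives of the function $e(x)\psi_0'(e(x))e(\phi(x))$ are $O_0((m\log\Lambda)^3)$, and hence at most $\Lambda$ in modulus. Let $Y(e(x))$ be the partial sum of order $\lfloor N/2\rfloor$ of its Fourier series. For $w=e(x)$ we then have
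$$
Y(w)=w\psi_0'(w)e(\phi(x))+O(\Lambda/N),\qquad|Y'(w)|\ll\Lambda .
$$
Define
$$
\xi(w)=\frac{\Lambda}{N^2}\,w^{-N}Y(w).
$$
Bernstein's inequality gives \eqref{xi}. Let $\psi$ be as in the statement. It satisfies (B) with all $a_l$ equal to an absolute multiple of $\Lambda$, and with that multiple in place of $\Lambda$. By Lemmas \ref{l4} and \ref{l5} we have $\|g\|_*\ll\Lambda^2(\log N)^2$. Thus $\|g\|_*\le N^\kappa$, and clearly also $\|\phi\|_*\le N^\kappa$.

\emph{Step 2: The force.}
With $w=e(x)$ and $\zeta=e(1/N)$ we have
$$
P(x)=\re\big(2\pi iw\psi'(w)Z(w)\big),\qquad Z(w)=\sum_{d=1}^{N-1}\frac1{\psi(w)-\psi(w\zeta^d)} .
$$
The factor $w^{-N}$ has the same value at all points $w\zeta^d$. So replacing $\psi$ by $\psi_0$ changes the $d$th denominator only by $O(\Lambda^2N^{-2}|1-\zeta^d|)$. This changes $Z$ by $O(\Lambda^2N^{-1}\log N)=O(1)$. The function
$$
w'\mapsto\frac{w\psi_0'(w)}{\psi_0(w)-\psi_0(w')}-\frac w{w-w'}
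$$
is holomorphic on $|w'|\ge1$ and vanishes at infinity. On the unit circle it therefore has mean zero, and it is Lipschitz with constant $O_0(1)$. Hence its sum over the points $w\zeta^d$ is $O_0(1)$. Since $\sum_{d=1}^{N-1}(1-\zeta^d)^{-1}=(N-1)/2$, it follows that
$$
Z(w)=\frac N{2w\psi_0'(w)}+O_0(1).
$$
Furthermore,
$$
w\psi'(w)=w\psi_0'(w)\Big(1-\frac\Lambda Ne(\phi(x)-Nx)\Big)+O(\Lambda^2N^{-2}).
$$
Multiplying these two formulas we find
\begin{equation}\label{force}
P(x)=-\pi\Lambda\sin2\pi(Nx-\phi(x))+O_0(1).
\end{equation}

\emph{Step 3: The energy.}
Let $\|f\|_*\le N^\kappa$ and $v_j=f(j/N)$. Between $j/N$ and $y_j(f)$, the function $\Lambda\phi$ varies by $O(1)$. So \eqref{force} gives
$$
2\int_{j/N}^{y_j(f)}P=\frac\Lambda N\Big(\cos2\pi\big(v_j-\phi(\tfrac jN)\big)-\cos2\pi\phi(\tfrac jN)\Big)+O_0\Big(\frac{|v_j|}N\Big).
$$
We sum over $j$ and replace the sums by integrals, at a cost of $O_0(\Lambda N^{\kappa-1})$. Lemma \ref{l6} then becomes
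$$
E(f)=E_0-\mathcal I(f)-\Lambda\int\big(1-\cos2\pi(f-\phi)\big)+O_0(1+\|f\|_1),
$$
where $E_0$ does not depend on $f$. Put $\chi=g-\phi$. From $E(g)\ge E(\phi)$, \eqref{half} and $0\le\int g<1$ we get
$$
[g]^2+\Lambda\int\|\chi(x)\|^2\rd x\ll[\phi]^2+O_0(1+[g]+[\phi]).
$$
Since $[\phi]\to\infty$, the last term can be absorbed. Hence there is an absolute constant $C_1\ge1$, independent of $\delta$, such that for large $\Lambda$
\begin{equation}\label{en}
[g]^2+[\chi]^2+\Lambda\int\|\chi(x)\|^2\rd x\le C_1\delta^2H(\log\Lambda)^2 .
\end{equation}

\emph{Step 4: There are few slips.}
The interval $[\Lambda^{-1/3},\Lambda^{-1/6}]$ has measure $\frac16\log\Lambda$ with respect to ${\rm d}t/t$. By \eqref{en} it contains a number $t$ with
$$
\frac1t\,\|\chi(\cdot+t)-\chi\|_2^2\le6C_1\delta^2H\log\Lambda .
$$
Write $\bar f(x)=t^{-1}\int_x^{x+t}f$. Every real $s$ satisfies $|s|\le2s^2+\|s\|$. Applying this to $s=\chi(x+t)-\chi(x)$, we obtain
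$$
\osc\bar\chi\le\frac1t\int|\chi(x+t)-\chi(x)|\rd x\le12C_1\delta^2H\log\Lambda+\frac2t\int\|\chi(x)\|\rd x .
$$
By \eqref{en} the last term is $O(\Lambda^{-1/6}(\log\Lambda)^{3/2})=o(1)$. We now fix $\delta=1/(200C_1)$, so that
\begin{equation}\label{few}
\osc\bar\chi\le\tfrac1{10}\,\delta H\log\Lambda .
\end{equation}
By \eqref{phi} we also have $\|\bar\phi-\phi\|_\infty=o(1)$. Consequently
$$
ND_N\ge\osc\bar g\ge\osc\bar\phi-\osc\bar\chi\ge\tfrac12\,\delta H\log\Lambda .
$$
In case (a) we have $H\ge\frac1{12}\log\Lambda$, and we are done.

In case (b) we have $H=1$. The function $\gamma$ is Lipschitz with mean zero, so $\sum_j\gamma(j/N)=O(1)$. As $\gamma'$ is $\frac12$-H\"older and $\|g\|_*\le N^\kappa$, Taylor's formula gives
$$
\sum_{j=1}^Nz_j=\frac1N\sum_{j=1}^Nu_j\gamma'(j/N)+O(1)=\int g\gamma'+O(1).
$$
By \eqref{en} we have $\|g-\bar g\|_2^2\le t[g]^2=o(1)$. So we may replace $g$ by $\phi+\bar\chi$ in the integral. Since $\psi(w)=w+O(w^{-2})$, we have $\int\phi\gamma'=\pi i\delta\log\Lambda$. Since $\int\gamma'=0$ and $|\gamma'|\le7$, inequality \eqref{few} gives $|\int\bar\chi\gamma'|\le\frac7{10}\delta\log\Lambda$. Thus $|\sum_jz_j|\ge2\delta\log\Lambda$.
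\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Start with $\psi_0(w)=w$ and $N_0=5$. At stage $k\ge1$ apply Lemma \ref{l7} to $\psi_{k-1}$, with a large $N_k>N_{k-1}$ and $\Lambda_k=\Omega_{N_k}^{1/200}$. Choose (a) for odd $k$ and (b) for even $k$. Let $\xi_k$ be the resulting Laurent polynomial, and put $\psi_k=\psi_{k-1}+\xi_k$.

Since $\Omega_N\to\infty$ and $\Omega_N=O(N)$, the hypotheses of the lemma hold when $N_k$ is large. By \eqref{xi} we have $\tn{\xi_k}\ll\Lambda_kN_k^{-1/2}$. So we can also arrange that
$$
\tn{\xi_k}\le2^{-k}N_{k-1}^{-2},\qquad\Lambda_k\le2^{-k}N_k\,\omega(1/N_k).
$$
Then all $\psi_k$ and their limit $\psi$ are nearly circular, and $\tn{\psi-\psi_k}\le N_k^{-2}$. By Lemma \ref{l7}, the curve $\Gamma$ defined by $\psi$ satisfies a) for $N=N_k$ with $k$ odd, and b) for $N=N_k$ with $k$ even.

It remains to check the smoothness. For $t=|x-y|$, the bounds \eqref{xi} and the admissibility of $\omega$ give
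$$
|\xi_k'(e(x))-\xi_k'(e(y))|\ll2^{-k}\omega(1/N_k)\min(1,N_kt)\le2^{-k}\omega(t).
$$
Summing over $k$, we see that $p$ has modulus of continuity $O(\omega)$. Since $|p-1|\le1/20$, the curve is of class $C^{1,\omega}$.
\end{proof}

\section{Proof of the results on Fekete polynomials}\label{s4}

We return to the notation of Section \ref{s2}. To evaluate $F_N$ we compare its zeros with a shifted grid, for which we have the classical identity
\begin{equation}\label{sine}
\prod_{d=0}^{N-1}|2\sin\pi(s+d/N)|=|2\sin\pi Ns| .
\end{equation}
A comparison of this kind is used in \cite[Section 3]{ALPST} for sine products along Kronecker sequences.

\begin{lemma}\label{l8}
Assume {\rm(A)} and $\|g\|_*\le N^\kappa$. Let $x$ be real, and let $x_i$ be a nearest one among the points $x_j$. Then
$$
|F_N(\gamma(x))|\asymp|\sin\pi N(x-x_i)|\,{\rm e}^{U(x)},\qquad|F_N'(z_i)|\asymp N{\rm e}^{U(x_i)} .
$$
\end{lemma}

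\begin{proof}
Let $T=N^\kappa$ and $x\ne x_i$. The function $k(x,\cdot)$ has mean zero and, by \eqref{ker}, total variation $O(1)$. By Koksma's inequality, its sum over the grid $x_i+d/N$ is $O(1)$. Together with \eqref{sine} this gives
$$
\log|F_N(\gamma(x))|=\log|2\sin\pi N(x-x_i)|+\sum_d\int_{x_i+d/N}^{x_{i+d}}L_y(x,y)\rd y+O(1).
$$
The $d$th integral has signed length $(u_{i+d}-u_i)/N$. All gaps between consecutive $x_j$ are $(1+o(1))/N$, so $\|x-y\|\gg|d|/N$ in this integral. We compare the sum with
$$
U(i/N)=\int L_y(i/N,y)\,(g(y)-u_i)\rd y .
$$
We have $|L_y(x,y)|\ll1/\|x-y\|$, and $g$ is $\frac12$-H\"older with constant $T$. So the terms with $|d|\le\sqrt N$, and the corresponding part of the integral, are $O(TN^{-1/4})$.

Now let $r=|d|/N>N^{-1/2}$. Moving both arguments by $O(T/N)$ changes $L_y(x,y)=-\re\big(\gamma'(y)/(\gamma(x)-\gamma(y))\big)$ by $O(TN^{-\alpha}/r)$. Also, $g$ varies by at most $TN^{-1/2}$ on $I_{i+d}$. Hence the remaining parts of the sum and the integral differ by $O(T^2N^{-\alpha}\log N)=O(1)$. Finally, $U(i/N)=U(x)+O(1)$ by \eqref{Uh}. This proves the first formula, and the second follows by letting $x\to x_i$.
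\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
a) Let $\Lambda$ be as in Lemma \ref{l1}; we may assume that $N$ is large. If $\Lambda>N^{\kappa/5}$, the claims follow from Lemma \ref{l4} and the trivial bound $\mathcal L_N\le N$. Otherwise the proof of Theorem \ref{th1} shows that $\|g\|_*\le N^\kappa$ and, by \eqref{Ub}, that $\|U\|_\infty\ll\log\Lambda$. Lemma \ref{l8} gives the bound for $\|F_N\|_\Gamma$. Together with the separation of the points it also gives
$$
\sum_{j=1}^N|\ell_j(\gamma(x))|\ll{\rm e}^{2\|U\|_\infty}\sum_{j=1}^N\frac{|\sin\pi N(x-x_i)|}{N\|x-x_j\|}\ll\Lambda^{O(1)}\log N .
$$

b) Take the curve constructed in Section \ref{s3}, and $N=N_k$ with $k$ even. The function
$$
\log\|F_N\|_\Gamma-\log|w^{-N}F_N(\psi(w))|=\log\|F_N\|_\Gamma+\re\Big(\frac1w\sum_{j=1}^Nz_j\Big)+O(|w|^{-2})
$$
is harmonic and non-negative in $|w|>1$, including infinity. Its first Fourier coefficient on any circle $|w|=r>1$ is therefore at most its mean in modulus. Letting $r\to1$ we obtain
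$$
2\log\|F_N\|_\Gamma\ge\Big|\sum_{j=1}^Nz_j\Big|\ge\frac{c_1}{200}\log\Omega_N .
$$

By Lemma \ref{l7} we have $\|g\|_*\le N^\kappa$, so Lemma \ref{l8} applies. Moreover, \eqref{Uh} and $\int U=0$ give $N^{-1}\sum_jU(x_j)=O(1)$. We evaluate $\sum_j|\ell_j|$ at a point of $\Gamma$ where $|F_N|$ is maximal. By Jensen's inequality,
$$
\mathcal L_N\ge\frac{\|F_N\|_\Gamma}{\diam\Gamma}\sum_{j=1}^N\frac1{|F_N'(z_j)|}\gg\frac{\|F_N\|_\Gamma}N\sum_{j=1}^N{\rm e}^{-U(x_j)}\gg\|F_N\|_\Gamma .
$$
Since $\Omega_N\to\infty$, both lower bounds follow.
\end{proof}

\end{document}
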